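\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, mathtools, bm}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ex}{\mathbb{E}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\Zi}{\widetilde{Z}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\blambda}{{\bm{\lambda}}}
\newcommand{\bomega}{{\bm{\omega}}}

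\begin{document}

\title{An elementary proof that antiferromagnetic models\\ are clique-minimizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Seo recently proved that if \(H\) is a symmetric nonnegative matrix with at most one positive eigenvalue, then every graph \(G\) with degrees \(d_v\) satisfies
\[
    \hom(G,H) \ge \prod_{v\in V(G)} \hom(K_{d_v+1},H)^{\frac{1}{d_v+1}},
\]
and that the inequality persists when each vertex carries its own fugacity vector. Their argument combines Lorentzian polynomials, relative entropy contraction, and a strengthened Shearer inequality. We give a short, self-contained proof of the full vertex-inhomogeneous theorem that needs none of these. They are replaced by two inductions on the clique size, which use only the inequalities of Jensen and H\"older.
\end{abstract}

\section{Introduction}

Among graphs with prescribed degrees, disjoint unions of cliques often admit the fewest configurations of a repulsive spin system. For regular graphs, this was shown for independent sets by Cutler and Radcliffe \cite{CR14} and for proper colorings by Csikv\'ari; see \cite[Theorem~8.3]{Zha17}. Sah, Sawhney, Stoner, and Zhao \cite{SSSZ19} treated the independence polynomial of irregular graphs, and Lee and Seo \cite{LS26a} treated semiproper colorings with two proper colors. Lee and Seo \cite{LS26b} then showed that a single spectral condition accounts for all of these results. Their hypothesis and conclusion are both elementary, but their proof passes through a good deal of theory. It is therefore natural to ask:
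\begin{center}
    \emph{Does clique minimization follow from the spectral condition by classical inequalities alone?}
\end{center}
We show that it does.

All graphs are finite and simple, and \(d_v\) is the degree of a vertex \(v\) of \(G\). A \emph{model} is a symmetric matrix \(H\) with nonnegative entries, indexed by a finite nonempty set \(I\) of \emph{spins}. It is \emph{antiferromagnetic} if at most one of its eigenvalues, counted with multiplicity, is positive. Set
\[
    \hom(G,H) \defeq \sum_{\bomega\in I^{V(G)}} \prod_{uv\in E(G)} H(\omega_u,\omega_v).
\]

\begin{theorem}[{\cite[Theorem~1.1]{LS26b}}]\label{thm:hom}
Every antiferromagnetic model \(H\) and every graph \(G\) satisfy
\[
    \hom(G,H) \ge \prod_{v\in V(G)} \hom(K_{d_v+1},H)^{1/(d_v+1)}.
\]
\end{theorem}

Besides the examples above, this covers the antiferromagnetic Ising model, for which the regular case had been conjectured by Davies and LeBlanc \cite{DL24}.

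\subsection{The vertex-inhomogeneous inequality}

Our proof gives the strongest form of the result in \cite{LS26b}. Attach a \emph{fugacity vector} \(\blambda^{(v)}\in[0,\infty)^I\) to each vertex \(v\), and put
\[
    \Zi_G(\blambda^{(v)} : v\in V(G))
    \defeq \sum_{\bomega\in I^{V(G)}} \prod_{uv\in E(G)} H(\omega_u,\omega_v) \prod_{v\in V(G)} \lambda^{(v)}_{\omega_v}.
\]
For \(m\ge1\), the partition function of \(K_m\) with a common fugacity vector \(\bx\), and its normalization, are
\[
    Z_m(\bx) \defeq \sum_{\bomega\in I^m} \prod_{1\le i<j\le m} H(\omega_i,\omega_j) \prod_{i=1}^m x_{\omega_i}
    \qquad\text{and}\qquad
    \Phi_m(\bx) \defeq Z_m(\bx)^{1/m}.
\]

\begin{theorem}[{\cite[Theorem~1.2]{LS26b}}]\label{thm:main}
If \(H\) is an antiferromagnetic model, \(G\) is a graph, and \(\blambda^{(v)}\in[0,\infty)^I\) for each \(v\in V(G)\), then
\begin{equation}\label{eq:main}
    \Zi_G(\blambda^{(v)} : v\in V(G)) \ge \prod_{v\in V(G)} \Phi_{d_v+1}(\blambda^{(v)}).
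\end{equation}
\end{theorem}

Theorem~\ref{thm:hom} is the case in which every fugacity vector is the all-ones vector \(\bone\).

\subsection{Related work}

To our knowledge, the only earlier proof of either theorem in full generality is the one in \cite{LS26b}. It starts from the fact, due to Lee, Oh, and Seo \cite{LOS25}, that \(Z_m\) is Lorentzian in the sense of Br\"and\'en and Huh \cite{BH20}. The concavity and closure theorems of \cite{BH20} then yield a relative entropy contraction. This contraction is a form of entropic independence \cite{AJKPV22}, and Ercan \cite{Erc26} has since extended it to matrix entropy. Lee and Seo use it to strengthen Shearer's inequality for exchangeable Lorentzian laws, and they return to partition functions through the Gibbs variational formula.

We keep the outer frame of their proof. Induction by deleting a vertex of maximum degree goes back to \cite{SSSZ19,SSSZ20}. The plan of closing this induction with three facts, namely a log-convexity property, a tangent-plane inequality, and a monotonicity in the degree, is from \cite{LS26a,LS26b}. What is new here is how the last two facts, which hold all of the difficulty, are proved. No result from the papers cited above is used in our proofs.

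\subsection{Methodology}

We work with the best constant \(\kappa_d(\bu)\) in the inequality
\[
    \Phi_{d+1}(\bz) \le \kappa_d(\bu)^d \sum_{\sigma\in I} z_\sigma u_\sigma^d
    \qquad\text{for all } \bz\in(0,\infty)^I;
\]
it is a power of the quantity called \(M_{d+1}(\bu)\) in \cite{LS26b}. Both difficult facts are obtained by bounding a best constant in terms of itself.

The tangent-plane inequality says that a certain supremum \(C\) of these constants is at most \(1\). We expand at one vertex of the clique and apply Jensen's inequality to get \(C^d\le C\). This step was inspired by the spectral arguments of Oppenheim \cite{Opp18} and of Shenfeld and van Handel \cite{SvH19}, in which an induction gives \(\theta\le\theta^2\) for each eigenvalue \(\theta\) of a suitable operator. Our version involves no Hessians or eigenvalues.

The monotonicity says that \(\kappa_d(\bu)\le\kappa_{d-1}(\bu)\). The main new idea is to prove instead the pointwise comparison
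\begin{equation}\label{eq:intro-comparison}
    \Phi_{d+1}(\by/\bu) \le \kappa_d(\bu)\,\Phi_d(\by)
\end{equation}
between cliques of consecutive sizes, where the division is coordinatewise. This statement passes from \(d-1\) to \(d\) by one expansion and one use of H\"older's inequality, and it immediately gives \(\kappa_d(\bu)^d\le\kappa_d(\bu)\,\kappa_{d-1}(\bu)^{d-1}\).

\subsection{Proof strategy}

Give a vertex \(w\) of maximum degree \(\Delta\) the spin \(\sigma\), and delete it. For each neighbor \(v\) of \(w\), this multiplies the factor of \(v\) on the right-hand side of \eqref{eq:main} by some number \(u^{(v)}_\sigma\). Induction on the number of vertices thus reduces the theorem to
\[
    \sum_{\sigma\in I} \lambda^{(w)}_\sigma \prod_{v\in N(w)} u^{(v)}_\sigma \ge \Phi_{\Delta+1}(\blambda^{(w)}).
\]
By Lemma~\ref{lem:product}, this holds once \(\kappa_\Delta(\bu^{(v)})\le1\) for every neighbor \(v\). Lemma~\ref{lem:tangent} gives \(\kappa_{d_v}(\bu^{(v)})\le1\), and Corollary~\ref{cor:monotone} raises the index from \(d_v\) to \(\Delta\).

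\paragraph{Organization.}
Section~\ref{sec:preliminaries} reduces to positive weights and sets up notation. Section~\ref{sec:tangent} proves the tangent-plane inequality, and Section~\ref{sec:monotone} proves \eqref{eq:intro-comparison} and the monotonicity. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} compares the intermediate statements with those of \cite{LS26b}.

\section{Preliminaries}\label{sec:preliminaries}

We need two standard facts about antiferromagnetic models.

\begin{lemma}\label{lem:spectral}
Let \(H\) be an antiferromagnetic model. Then
\begin{enumerate}[(1)]
    \item \((\bx^\top H\by)^2\ge(\bx^\top H\bx)(\by^\top H\by)\) for all \(\bx,\by\in[0,\infty)^I\);
    \item \(H\) is a limit of antiferromagnetic models with positive entries.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, then the Gram matrix of \(\bx\) and \(\by\) with respect to \(H\) has nonnegative diagonal and positive determinant. So \(H\) is positive definite on a plane, and hence has two positive eigenvalues.

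For (2), let \(J\) be the all-ones matrix and let \(\varepsilon>0\) tend to \(0\). If \(H=0\), use \(\varepsilon J\). Otherwise use \(AHA\) with \(A\defeq\mathrm{Id}+\varepsilon J\). Its entries are positive, and it is antiferromagnetic by Sylvester's law of inertia.
\end{proof}

Inequality \eqref{eq:main} is preserved under limits in \(H\) and in the fugacities. Hence, \emph{from now on, \(H\) is an antiferromagnetic model with positive entries, and all fugacity vectors and vector variables lie in \((0,\infty)^I\)}.

Products, quotients, powers, and logarithms of vectors are taken coordinatewise. We write \(\ip{\bx}{\by}\defeq\sum_\sigma x_\sigma y_\sigma\), and \(\bh_\sigma\) denotes row \(\sigma\) of \(H\). For \(d\ge1\), summing over the spin of one vertex of \(K_{d+1}\) gives
\begin{equation}\label{eq:recurrence}
    Z_{d+1}(\bx) = \sum_{\sigma\in I} x_\sigma Z_d(\bh_\sigma\bx).
\end{equation}
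The proof revolves around the vector \(\bs_d(\bx)\) and the number \(\kappa_d(\bu)\) defined, for \(d\ge1\), by
\[
    \bs_d(\bx) \defeq \biggl( \frac{\Phi_d(\bh_\sigma\bx)}{\Phi_{d+1}(\bx)} : \sigma\in I \biggr)
    \qquad\text{and}\qquad
    \kappa_d(\bu) \defeq \sup_{\bz} \biggl( \frac{\Phi_{d+1}(\bz)}{\ip{\bz}{\bu^d}} \biggr)^{\!1/d}.
\]
After division by \(\Phi_{d+1}(\bx)^d\), the recurrence \eqref{eq:recurrence} reads
\begin{equation}\label{eq:identity}
    \ip{\bx}{\bs_d(\bx)^d} = \Phi_{d+1}(\bx).
\end{equation}

If the entries of \(H\) lie in \([a,b]\) with \(a>0\), then \(a^{(m-1)/2}\le\Phi_m(\bz)/\ip{\bz}{\bone}\le b^{(m-1)/2}\). It follows that \(0<\kappa_d(\bu)\le b^{1/2}/\min_\sigma u_\sigma\) and that every entry of \(\bs_d(\bx)\) is at least \(a^{(d+1)/2}b^{-d/2}\). In particular,
\begin{equation}\label{eq:finite}
    \sup_{\bx} \kappa_d(\bs_d(\bx)) < \infty.
\end{equation}

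\section{The tangent-plane inequality for clique partition functions}\label{sec:tangent}

We begin by showing that any of the \(d\) factors \(\bs_d(\bx)\) in \eqref{eq:identity} can be replaced by an arbitrary vector \(\bu\) at the cost of a factor \(\kappa_d(\bu)\).

\begin{lemma}\label{lem:product}
For \(1\le k\le d\) and all \(\bx,\bu_1,\dots,\bu_k\),
\[
    \ip{\bx}{\bu_1\cdots\bu_k\,\bs_d(\bx)^{d-k}}
    \ge \frac{\Phi_{d+1}(\bx)}{\kappa_d(\bu_1)\cdots\kappa_d(\bu_k)}.
\]
\end{lemma}
\begin{proof}
Put \(\bs\defeq\bs_d(\bx)\) and \(\bp\defeq\bx\bs^d/\Phi_{d+1}(\bx)\). Choose \(\bomega\in I^{d+1}\) at random, with probability proportional to its term in \(Z_{d+1}(\bx)\). Each \(\omega_i\) equals \(\sigma\) with probability \(x_\sigma Z_d(\bh_\sigma\bx)/Z_{d+1}(\bx)=p_\sigma\). So for every positive vector \(\bff\), Jensen's inequality gives
\[
    \frac{\Phi_{d+1}(\bx\bff)}{\Phi_{d+1}(\bx)}
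    = \biggl( \Ex \prod_{i=1}^{d+1} f_{\omega_i} \biggr)^{\!1/(d+1)}
    \ge \exp\ip{\bp}{\log\bff}.
\]
Take \(\bff=(\bs/\bu_j)^d\). By the definition of \(\kappa_d\) and \eqref{eq:identity},
\[
    \Phi_{d+1}(\bx\bff) \le \kappa_d(\bu_j)^d\ip{\bx}{\bs^d} = \kappa_d(\bu_j)^d\,\Phi_{d+1}(\bx).
\]
Together, the two displays show that \(\ip{\bp}{\log(\bu_j/\bs)}\ge-\log\kappa_d(\bu_j)\). A second application of Jensen's inequality yields
\[
    \frac{\ip{\bx}{\bu_1\cdots\bu_k\,\bs^{d-k}}}{\Phi_{d+1}(\bx)}
    = \Bigl\langle \bp,\, \prod_{j=1}^k \frac{\bu_j}{\bs} \Bigr\rangle
    \ge \exp \sum_{j=1}^k \Bigl\langle \bp,\, \log\frac{\bu_j}{\bs} \Bigr\rangle
    \ge \prod_{j=1}^k \frac{1}{\kappa_d(\bu_j)}.
    \qedhere
\]
\end{proof}

By \eqref{eq:identity}, the linear function \(\by\mapsto\ip{\by}{\bs_d(\bx)^d}\) agrees with \(\Phi_{d+1}\) at \(\bx\). The next lemma says that it is at least \(\Phi_{d+1}\) everywhere.

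\begin{lemma}\label{lem:tangent}
For \(d\ge1\) and all \(\bx\), we have \(\kappa_d(\bs_d(\bx))\le1\). Equivalently, for all \(\bx\) and \(\by\),
\begin{equation}\label{eq:tangent}
    \sum_{\tau\in I} y_\tau Z_d(\bh_\tau\bx) \ge \Phi_{d+1}(\by)\,\Phi_{d+1}(\bx)^d.
\end{equation}
\end{lemma}
\begin{proof}
The two forms are equivalent because the left-hand side of \eqref{eq:tangent} equals \(\ip{\by}{\bs_d(\bx)^d}\,\Phi_{d+1}(\bx)^d\). We use induction on \(d\). For \(d=1\), \eqref{eq:tangent} is Lemma~\ref{lem:spectral}(1).

Let \(d\ge2\) and \(C\defeq\sup_{\bx}\kappa_d(\bs_d(\bx))\), which is finite by \eqref{eq:finite}. For all \(\bx\) and \(\by\),
\begin{align*}
    \sum_\tau y_\tau Z_d(\bh_\tau\bx)
    &= \sum_\sigma x_\sigma \sum_\tau H(\sigma,\tau)\, y_\tau\, Z_{d-1}(\bh_\tau\bh_\sigma\bx)
    \\&\ge \sum_\sigma x_\sigma\, \Phi_d(\bh_\sigma\by)\, \Phi_d(\bh_\sigma\bx)^{d-1}
    \\&= \Phi_{d+1}(\by)\,\Phi_{d+1}(\bx)^{d-1}\, \ip{\bx}{\bs_d(\by)\,\bs_d(\bx)^{d-1}}
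    \\&\ge C^{-1}\,\Phi_{d+1}(\by)\,\Phi_{d+1}(\bx)^d.
\end{align*}
The first line uses \eqref{eq:recurrence} and the symmetry of \(H\). The second is the induction hypothesis for the pair \(\bh_\sigma\bx\), \(\bh_\sigma\by\). The last is Lemma~\ref{lem:product} with \(k=1\) and \(\bu_1=\bs_d(\by)\).

Thus \(\Phi_{d+1}(\by)\le C\ip{\by}{\bs_d(\bx)^d}\) for all \(\by\), which means that \(\kappa_d(\bs_d(\bx))^d\le C\). Taking the supremum over \(\bx\) gives \(C^d\le C\). As \(d\ge2\) and \(C\) is finite, \(C\le1\).
\end{proof}

\section{Consecutive cliques and monotonicity}\label{sec:monotone}

We now prove the comparison \eqref{eq:intro-comparison}. The induction first gives a bound for one particular denominator \(\bt\), and H\"older's inequality then handles an arbitrary denominator \(\bu\).

\begin{lemma}\label{lem:comparison}
For \(d\ge1\) and all \(\by\) and \(\bu\),
\[
    \Phi_{d+1}(\by/\bu) \le \kappa_d(\bu)\,\Phi_d(\by).
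\]
\end{lemma}
\begin{proof}
We use induction on \(d\). The case \(d=1\) holds by the definition of \(\kappa_1\), since \(\ip{\by/\bu}{\bu}=\Phi_1(\by)\).

Let \(d\ge2\) and \(\bt\defeq\bs_{d-1}(\by)\). Then \(\ip{\by}{\bt^{d-1}}=\Phi_d(\by)\) by \eqref{eq:identity}, and \(\kappa_{d-1}(\bt)\le1\) by Lemma~\ref{lem:tangent}. For each spin \(\sigma\), the induction hypothesis therefore gives
\[
    \Phi_d(\bh_\sigma\by/\bt) \le \Phi_{d-1}(\bh_\sigma\by) = t_\sigma\Phi_d(\by).
\]
Substituting this into \eqref{eq:recurrence}, we get
\[
    Z_{d+1}(\by/\bt)
    = \sum_\sigma \frac{y_\sigma}{t_\sigma}\, \Phi_d(\bh_\sigma\by/\bt)^d
    \le \ip{\by}{\bt^{d-1}}\,\Phi_d(\by)^d
    = \Phi_d(\by)^{d+1},
\]
that is, \(\Phi_{d+1}(\by/\bt)\le\Phi_d(\by)\). On the other hand, by the definition of \(\kappa_d\),
\[
    \Phi_{d+1}(\by\bt^{d-1}/\bu^d) \le \kappa_d(\bu)^d \ip{\by}{\bt^{d-1}} = \kappa_d(\bu)^d\,\Phi_d(\by).
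\]
Since \(\by/\bu=(\by/\bt)^{1-1/d}\,(\by\bt^{d-1}/\bu^d)^{1/d}\), H\"older's inequality applied to the sum defining \(Z_{d+1}\) gives
\[
    \Phi_{d+1}(\by/\bu)
    \le \Phi_{d+1}(\by/\bt)^{1-1/d}\,\Phi_{d+1}(\by\bt^{d-1}/\bu^d)^{1/d}
    \le \kappa_d(\bu)\,\Phi_d(\by).
    \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:monotone}
For \(d\ge2\) and all \(\bu\), we have \(\kappa_d(\bu)\le\kappa_{d-1}(\bu)\).
\end{corollary}
\begin{proof}
For every \(\bz\), Lemma~\ref{lem:comparison} and the definition of \(\kappa_{d-1}\) give
\[
    \Phi_{d+1}(\bz) \le \kappa_d(\bu)\,\Phi_d(\bz\bu) \le \kappa_d(\bu)\,\kappa_{d-1}(\bu)^{d-1}\ip{\bz}{\bu^d}.
\]
Hence \(\kappa_d(\bu)^d\le\kappa_d(\bu)\,\kappa_{d-1}(\bu)^{d-1}\), and the claim follows because \(0<\kappa_d(\bu)<\infty\).
\end{proof}

\section{Clique minimization}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:preliminaries}, we may take \(H\) and the fugacity vectors to be positive. We use induction on the number of vertices, for all positive fugacity vectors at once. If \(G\) has no edges, then \eqref{eq:main} is an equality. Otherwise, let \(w\) have maximum degree \(\Delta\ge1\), and put \(\bu^{(v)}\defeq\bs_{d_v}(\blambda^{(v)})\) for \(v\in N(w)\). Since \(1\le d_v\le\Delta\), Corollary~\ref{cor:monotone} and Lemma~\ref{lem:tangent} give
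\[
    \kappa_\Delta(\bu^{(v)}) \le \kappa_{d_v}(\bu^{(v)}) \le 1.
\]
So Lemma~\ref{lem:product} with \(k=d=\Delta\) shows that
\begin{equation}\label{eq:local}
    \sum_{\sigma\in I} \lambda^{(w)}_\sigma \prod_{v\in N(w)} u^{(v)}_\sigma \ge \Phi_{\Delta+1}(\blambda^{(w)}).
\end{equation}

The terms of \(\Zi_G\) in which \(w\) has spin \(\sigma\) add up to \(\lambda^{(w)}_\sigma\) times a partition function of \(G\setminus w\). In this partition function, each \(v\in N(w)\) has degree \(d_v-1\) and fugacity vector \(\bh_\sigma\blambda^{(v)}\), while all other degrees and fugacity vectors are unchanged. In the lower bound supplied by the induction hypothesis, each \(v\in N(w)\) thus contributes
\(
    \Phi_{d_v}(\bh_\sigma\blambda^{(v)}) = u^{(v)}_\sigma\,\Phi_{d_v+1}(\blambda^{(v)})
\).
Summing over \(\sigma\), we obtain
\[
    \Zi_G(\blambda^{(v)} : v\in V(G))
    \ge \biggl(\, \sum_{\sigma\in I} \lambda^{(w)}_\sigma \prod_{v\in N(w)} u^{(v)}_\sigma \biggr) \prod_{v\ne w} \Phi_{d_v+1}(\blambda^{(v)}).
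\]
Together with \eqref{eq:local}, this is \eqref{eq:main}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our intermediate statements translate into the language of \cite{LS26b} as follows. The dual set \(\mathcal{S}_d\) of that paper is \(\{\bu^d : \kappa_d(\bu)\le1\}\), so the case \(k=d\) of Lemma~\ref{lem:product} plays the role of its log-convexity \cite[Lemma~5.2]{LS26b}. Lemma~\ref{lem:tangent} corresponds to \cite[Lemma~5.4]{LS26b}, which is deduced there from the concavity of \(\Phi_{d+1}\), and so from \cite{BH20}. Here concavity is a by-product, since \eqref{eq:identity} and Lemma~\ref{lem:tangent} express \(\Phi_{d+1}\) as a minimum of linear functions:
\[
    \Phi_{d+1}(\by) = \min_{\bx}\, \ip{\by}{\bs_d(\bx)^d}.
\]

The optimized pressure of \cite[Section~5.2]{LS26b} is \(F_m(\bu)=m(m-1)\log\kappa_{m-1}(\bu)\) for \(m\ge2\). Corollary~\ref{cor:monotone} is therefore exactly the inequality \(mF_{m-1}(\bu)\ge(m-2)F_m(\bu)\), \(m\ge3\), that Sections~3 and~4 of \cite{LS26b} supply to the proof of the theorem. Those sections also establish an entropy inequality for arbitrary exchangeable Lorentzian laws \cite[Lemma~3.7]{LS26b}. That is a separate result, which we neither use nor reprove.

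\begin{thebibliography}{AJKPV22}

\bibitem[AJKPV22]{AJKPV22}
N.~Anari, V.~Jain, F.~Koehler, H.~T. Pham, and T.-D. Vuong.
\emph{Entropic independence: optimal mixing of down-up random walks}.
Proceedings of the 54th Annual ACM SIGACT Symposium on Theory of Computing (2022), 1418--1430.

\bibitem[BH20]{BH20}
P.~Br\"and\'en and J.~Huh.
\emph{Lorentzian polynomials}.
Ann. of Math. (2) 192 (2020), 821--891.

\bibitem[CR14]{CR14}
J.~Cutler and A.~J. Radcliffe.
\emph{The maximum number of complete subgraphs in a graph with given maximum degree}.
J. Combin. Theory Ser. B 104 (2014), 60--71.

\bibitem[DL24]{DL24}
E.~Davies and O.~LeBlanc.
\emph{On the occupancy fraction of the antiferromagnetic Ising model}.
Preprint, 2024.

\bibitem[Erc26]{Erc26}
E.~Ercan.
\emph{Lorentzian entropy, subgaussian matrix concentration, and sharp functional inequalities for all matroids}.
2026. arXiv:2611.00626.

\bibitem[LOS25]{LOS25}
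J.~Lee, J.~Oh, and J.~Seo.
\emph{Counting homomorphisms in antiferromagnetic graphs via Lorentzian polynomials}.
2025. arXiv:2506.13659.

\bibitem[LS26a]{LS26a}
J.~Lee and J.~Seo.
\emph{Lower bounds for multivariate independence polynomials and their generalisations}.
2026. arXiv:2602.02450.

\bibitem[LS26b]{LS26b}
J.~Lee and J.~Seo.
\emph{Antiferromagnetic models are clique-minimizing}.
2026. arXiv:2608.17920.

\bibitem[Opp18]{Opp18}
I.~Oppenheim.
\emph{Local spectral expansion approach to high dimensional expanders Part~I: Descent of spectral gaps}.
Discrete Comput. Geom. 59 (2018), 293--330.

\bibitem[SSSZ19]{SSSZ19}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao.
\emph{The number of independent sets in an irregular graph}.
J. Combin. Theory Ser. B 138 (2019), 172--195.

\bibitem[SSSZ20]{SSSZ20}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao.
\emph{A reverse Sidorenko inequality}.
Invent. Math. 221 (2020), 665--711.

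\bibitem[SvH19]{SvH19}
Y.~Shenfeld and R.~van Handel.
\emph{Mixed volumes and the Bochner method}.
Proc. Amer. Math. Soc. 147 (2019), 5385--5402.

\bibitem[Zha17]{Zha17}
Y.~Zhao.
\emph{Extremal regular graphs: independent sets and graph homomorphisms}.
Amer. Math. Monthly 124 (2017), 827--843.

\end{thebibliography}

\end{document}
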